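\documentclass{article}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\M{{\cal M}}
\def\X{{\cal X}}
\def\B{{\cal B}}
\def\E{{\cal E}}
\newcommand{\lk}{\mathop{\mathrm{lk}}\nolimits}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1:} {\it #2}\\}

\title{Isomorphic finite index subgroups of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the index of a finite index subgroup of a Coxeter group without affine components is determined by the isomorphism type of the subgroup. Polytopes in the Davis complex show that it is not: in a right-angled group of rank $8$, the indices of two isomorphic reflection subgroups can have any positive rational ratio. We prove that every counterexample has a similar pattern in its Coxeter diagram; in particular, it has rank at least $8$ and contains $\Z^3$. For right-angled Artin groups of chordal graphs we obtain a complete criterion.
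\end{abstract}

\section{Introduction}

In~\cite{L} N.~Lazarovich proved that isomorphic finite index subgroups of a non-elementary hyperbolic group have equal indices. Groups with this property are called {\it finite index rigid}; we say {\it rigid} for short. For closed $3$-manifold groups the question goes back to Thurston and was answered in~\cite{WW,WY}. Rigidity is also known for groups with a finite non-zero $\ell^2$-Betti number, for finitely generated groups with infinitely many ends~\cite{Sy}, for many relatively hyperbolic groups~\cite{LRS}, and for free-by-cyclic groups with monodromy of infinite order~\cite{GL}.

Among hyperbolic, $3$-manifold and free-by-cyclic groups, every exception has a finite index subgroup with an infinite abelian normal subgroup. A Coxeter group with an affine component is an exception of this kind, since its translations can be rescaled. The problem is whether all other Coxeter groups are rigid, and likewise all right-angled Artin groups with trivial center. As far as we know, both questions were open. We answer them in the negative.

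\begin{theorem}
\label{box}
There is an indecomposable non-affine right-angled Coxeter group $G$ of rank $8$ with the following property. For every $n\ge 1$ there is a Coxeter group which embeds in $G$ as a reflection subgroup of index $nd$ for every divisor $d$ of $n$. In particular, every positive rational number is the ratio of the indices of two isomorphic reflection subgroups of $G$.
\end{theorem}

This group is acylindrically hyperbolic~\cite{MO} and acts properly and cocompactly on a $CAT(0)$ cube complex. So these two properties together do not imply rigidity.

Theorem~\ref{box} uses the viewpoint of A.~Felikson and P.~Tumarkin~\cite{FT}. They treat a finite index reflection subgroup as a compact polytope in the Davis complex, so that the rank is the number of facets and the index is the number of chambers. They bound the rank from below by cutting a minimal counterexample into smaller polytopes and applying V.~Deodhar's theorem on the index of standard subgroups. We prove Theorem~\ref{box} by finding polytopes with the same Coxeter diagram and different numbers of chambers. The proof of the next result resembles theirs in that we also take a minimal counterexample and use Deodhar's theorem.

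An {\it affine chain} in a Coxeter diagram consists of three disjoint connected affine subdiagrams $Z_1,Z_2,Z_3$ with no edges between them, and two more nodes $t_1,t_2$, where $t_i$ is joined to $Z_3$ and to $Z_{3-i}$, but not to $Z_i$. The diagram of the infinite dihedral group counts as affine.

\begin{theorem}
\label{main}
Let $G$ be a Coxeter group of finite rank without affine components. If its diagram contains no affine chain, then $G$ is rigid. In particular, $G$ is rigid if it has rank at most $7$ or does not contain $\Z^3$.
\end{theorem}

Thus, Theorem~\ref{box} is sharp with respect to both the rank of $G$ and the rank of its abelian subgroups. The relatively hyperbolic case of Theorem~\ref{main} rests on~\cite{L,LRS}. The new part concerns the remaining groups, and its final count is in the spirit of the covering invariants of graph manifolds~\cite{WW,WY}.

\medskip

In Section~\ref{chordal} we give a complete answer for right-angled Artin groups $A(\Gamma)$ of {\it chordal} graphs, i.e. of finite graphs with no induced cycle of length at least $4$. Every $A(\Gamma)$ is commensurable with a right-angled Coxeter group~\cite{DJ}. For a set $\sigma$ of vertices, let $\lk\sigma$ be the subgraph induced on the vertices adjacent to all vertices of $\sigma$. A clique $\sigma$, possibly empty, is {\it separating} if $\lk\sigma$ has at least two connected components. If $\sigma$ is separating, $T\supset\sigma$ is a maximal clique, and $B\subset\sigma$, then the passage from $B$ to $B\cup(T\setminus\sigma)$, or back, is called a {\it move}.

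\begin{theorem}
\label{artin}
Let $\Gamma$ be a non-empty chordal graph. Then $A(\Gamma)$ is rigid if and only if some sequence of moves takes the empty set to a maximal clique.
\end{theorem}

For instance, a triangle with pendant edges at two of its vertices gives a non-rigid group with trivial center (Example~\ref{ex}).

\section{Preliminaries}

\subsection{Coxeter systems}

Let $(G,S)$ be a Coxeter system with $S$ finite. Two nodes of its diagram are joined if the corresponding generators do not commute. For $J\subset S$, let $J^\perp$ be the set of nodes outside $J$ which are not joined to $J$. Conjugates of the standard subgroups $\gen J$ are called {\it parabolic}. The indecomposable factors of a parabolic subgroup are its {\it components}. A parabolic subgroup is {\it essential} if all its components are infinite. An essential subgroup is {\it wide} if it has at least two components or is affine of rank at least $3$.

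We use the following facts freely, see~\cite{Da,K}. An intersection of parabolic subgroups is parabolic. A parabolic subgroup properly contained in another one is parabolic in it and has smaller rank. Proper parabolic subgroups of an indecomposable affine group are finite. An infinite indecomposable Coxeter group is virtually cyclic only if it is dihedral. Finally, $G$ has torsion-free subgroups of finite index, and each of them has a finite classifying space.

\begin{lemma}[Deodhar~\cite{De}, Propositions~4.2 and~5.5; Krammer~\cite{K}, Section~3.1 and Corollary~6.3.10]
\label{par}
\ \\
{\rm (1)} If $G$ is infinite and indecomposable, its proper parabolic subgroups have infinite index.\\
{\rm (2)} If $\gen J$ is essential, then its centralizer is $\gen{J^\perp}$, its normalizer is $\gen J\times\gen{J^\perp}$, and it is conjugate to no other standard subgroup.\\
{\rm (3)} If $G$ is infinite, indecomposable and non-affine, and $g\in G$ lies in no proper parabolic subgroup, then $\gen g$ has finite index in the centralizer of $g$.
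\end{lemma}

For an essential subgroup $P$ we write $P^\perp$ for its centralizer and $N(P)=P\times P^\perp$ for its normalizer. Both are parabolic.

For any subgroup $A\subset G$, let $[A]$ be the smallest parabolic subgroup containing a finite index subgroup of $A$. It is essential and depends only on the commensurability class of $A$. Hence, everything that normalizes $A$ normalizes $[A]$. By Lemma~\ref{par}(1), if $P$ is parabolic then $[P]$ is the product of the infinite components of $P$. In particular, if an essential subgroup is virtually contained in a parabolic subgroup, then it is contained in it.

\begin{theorem}[Caprace~\cite{C}, Theorem~A$'$ of the erratum]
\label{cap}
Let $\cal T$ be a collection of subsets of $S$ satisfying the following conditions:\\
{\rm (1)} every $I\subset S$ generating a wide subgroup lies in a member of $\cal T$;\\
{\rm (2)} $\gen{K\cap K'}$ is finite for distinct $K,K'\in\cal T$;\\
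{\rm (3)} if $I\subset K\in\cal T$ and $\gen I$ is infinite and indecomposable, then $I^\perp\subset K$.\\
Then $G$ is hyperbolic relative to the subgroups $\gen K$, $K\in\cal T$.
\end{theorem}

\begin{theorem}[Lazarovich, Rahamim, Sisto~\cite{LRS}, Theorem~1.5]
\label{lrs}
Let $G_0\not\cong\Z$ be a torsion-free group, hyperbolic relative to proper subgroups with finite classifying spaces. If an isomorphism between two finite index subgroups of $G_0$ matches their induced peripheral structures, then these subgroups have equal indices.
\end{theorem}

\subsection{Polytopes in the Davis complex}

We follow the terminology of~\cite[Section~2]{FT}. The chambers of the Davis complex $\Sigma$ correspond to the elements of $G$, and its walls correspond to the reflections. If a finite set $D\subset G$ is convex in the Cayley graph, then the union of its chambers is a compact convex polytope. The facets of this polytope lie in the walls which separate an element of $D$ from an adjacent element outside $D$.

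If $G$ is right-angled, two reflections either commute or generate an infinite group. So every convex polytope is a Coxeter polytope. By a theorem of M.~Dyer~\cite[Theorem~4.4]{Dy}, see also~\cite[Section~2.3]{FT}, the reflections in its facets then form a Coxeter generating set of a subgroup having this polytope as a fundamental domain. The index of the subgroup is $|D|$.

\subsection{Commensurations}

In this subsection $G$ and $G'$ are arbitrary groups. A {\it commensuration} $\varphi:G\dashrightarrow G'$ is an isomorphism $\varphi:H\to H'$ between finite index subgroups. Its {\it modulus} is
$$\Delta(\varphi)=[G':H']/[G:H].$$
The modulus is multiplicative and does not change when $H$ is replaced by a finite index subgroup. A group is rigid if and only if all its self-commensurations have modulus $1$, so commensurable groups are rigid simultaneously. For $K\subset G$ we abbreviate $\varphi(K\cap H)$ to $\varphi(K)$.

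\begin{lemma}
\label{mod}
{\rm (1)} If the moduli of the self-commensurations of $G$ are bounded above, then $G$ is rigid.\\
{\rm (2)} Commensurations between finitely many rigid groups have finitely many moduli.\\
{\rm (3)} Let $K\lhd G$ and $K'\lhd G'$ have virtually torsion-free quotients, and let $\varphi(K)$ be commensurable with $K'$. Then $\varphi$ induces commensurations $K\dashrightarrow K'$ and $G/K\dashrightarrow G'/K'$, and $\Delta(\varphi)$ is the product of their moduli.
\end{lemma}

\begin{proof}
For (1), which is also observed in~\cite[Section~7]{LKM}, note that the moduli form a subgroup of $\R_{>0}$. For (2), if $G$ is rigid and $\varphi,\psi:G\dashrightarrow G'$, then $\Delta(\psi^{-1}\varphi)=1$. For (3), shrink $H$ so that the images of $H$ in $G/K$ and of $H'$ in $G'/K'$ are torsion-free. Then $\varphi(H\cap K)=H'\cap K'$, and we apply the formula $[G:H]=[K:H\cap K]\,[G/K:HK/K]$ to $H$ and to $H'$.
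\end{proof}

If $G$ acts on a set $X$, we denote by $G_x$ and $H_x$ the stabilizers of $x\in X$, and put $v(x)=[G_x:H_x]$. The next lemma counts the chambers of a fundamental domain of $H$ piece by piece.

\begin{lemma}
\label{count}
Let $G$ act on $X$ with $k<\infty$ orbits. Then
\begin{equation}
\label{c1}
\sum_{x\in H\backslash X}v(x)=k\,[G:H].
\end{equation}
Suppose also that $G'$ acts on $X'$ with $k'$ orbits, and $x\mapsto x'$ is a bijection $X\to X'$ with $(hx)'=\varphi(h)x'$ for all $h\in H$. Let $\delta(x)$ be the modulus of the commensuration $G_x\dashrightarrow G'_{x'}$ obtained by restricting $\varphi$ to $H_x$. Then
\begin{equation}
\label{c2}
\sum_{x\in H\backslash X}v(x)\delta(x)=k'\,[G':H'].
\end{equation}
\end{lemma}

\begin{proof}
For~\eqref{c1} we may assume $X=G/K$. The orbits of $H$ on $X$ correspond to the orbits of $K$ on $H\backslash G$, and the orbit of $Hg$ has $v(gK)$ elements. Further, $\varphi(H_x)=H'_{x'}$, so $v(x)\delta(x)=[G'_{x'}:H'_{x'}]$. Hence, \eqref{c2} is~\eqref{c1} for $X'$.
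\end{proof}

When a group $G$ is fixed, $a\lesssim b$ means that $a\le cb$ for a constant $c$ depending only on $G$. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{box}]
Let $A=D_1\times D_2\times D_3$, where each $D_i$ is an infinite dihedral group with two standard generators. Let $G$ be obtained from $A$ by adding two involutions $t_1,t_2$, with the only further relations that $t_i$ commutes with $D_i$ for $i=1,2$. This is a right-angled Coxeter group of rank $8$. Its diagram is connected and is not affine.

The Cayley graph of $A$ is the grid $\Z^3$, and it is convex in the Cayley graph of $G$. So a box of size $a_1\times a_2\times a_3$ in this grid defines a Coxeter polytope $P$ with $a_1a_2a_3$ chambers. The reflections in the facets of $P$ are the following:
\begin{itemize}
\item two reflections in each $D_i$, corresponding to opposite sides of the box;
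\item the reflections $gt_1g^{-1}$ and $gt_2g^{-1}$, where $g$ lies in the box.
\end{itemize}
The centralizer of $t_i$ is $\gen{t_i}\times D_i$. Hence, $gt_ig^{-1}$ depends exactly on the coset $gD_i$. This gives $a_2a_3$ conjugates of $t_1$ and $a_1a_3$ conjugates of $t_2$. The centralizer of $gt_ig^{-1}$ is $\gen{gt_ig^{-1}}\times D_i$, so the only other reflections in the list which commute with it are the two lying in $D_i$.

Thus, the reflection group of $P$ is obtained from a copy of $A$ by adding $a_2a_3$ involutions commuting with the first factor and $a_1a_3$ involutions commuting with the second one. Up to isomorphism it depends only on these two numbers. For $(a_1,a_2,a_3)=(d,d,n/d)$ both numbers are equal to $n$, while the index is $nd$. To get the ratio $p/q$, take $n=pq$ and the divisors $p$ and $q$.
\end{proof}

The smallest case is $n=2$. The boxes $1\times1\times2$ and $2\times2\times1$ give isomorphic subgroups of rank $10$ and of indices $2$ and $4$.

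\medskip

For Theorem~\ref{main} we need two lemmas, valid for every Coxeter group $G$.

\begin{lemma}
\label{comm}
Let $A,B\subset G$ be infinite subgroups which commute elementwise, and suppose that $AB$ is not virtually cyclic. Then $[AB]$ lies in a wide subgroup. In particular, if $G$ is infinite, indecomposable and non-affine, and two commuting subgroups generate a finite index subgroup of $G$, then one of them is finite.
\end{lemma}

\begin{proof}
Suppose that $[AB]$ lies in no wide subgroup. Put $P=[A]$. Since $AB\subset N(P)$, the group $[N(P)]=P\times[P^\perp]$ is not wide. So $P^\perp$ is finite, $P$ is indecomposable, and $[AB]=P$. Moreover, $P$ is non-affine, being neither wide nor virtually cyclic. By symmetry, $[B]=[AB]=P$.

Take $a\in A\cap P$ of infinite order, and put $Q=[\gen a]\subset P$. As $B$ normalizes $Q$, we have $P=[B]\subset Q\times Q^\perp$. Since $P$ is indecomposable, $Q=P$. Lemma~\ref{par}(3), applied to $P$, shows that $B$ is commensurable with $\gen a$. By symmetry $A$ is virtually cyclic too, so it is also commensurable with $\gen a$. Then $AB$ is virtually cyclic, a contradiction. The last assertion follows because in that case $[AB]=G$ and $G$ is not wide.
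\end{proof}

Let $\M$ be the set of maximal wide subgroups of $G$. The group $G$ acts on $\M$ by conjugation with finitely many orbits, and the stabilizer of $M$ is $N(M)$. By maximality, $M^\perp$ is finite. Denote by $Z(M)$ the product of the affine components of $M$.

\begin{lemma}
\label{inv}
Let $\varphi:H\to H'$ be a self-commensuration of $G$. For each $M\in\M$ there is a unique $M'\in\M$ commensurable with $\varphi(M)$. The map $M\mapsto M'$ is a $\varphi$-equivariant permutation of $\M$, and $\varphi(Z(M))$ is commensurable with $Z(M')$.
\end{lemma}

\begin{proof}
The group $M\cap H$ is not virtually cyclic, and it is virtually generated by two commuting infinite subgroups. By Lemma~\ref{comm}, $\varphi(M)$ is virtually contained in some $M'\in\M$. Similarly, $\varphi^{-1}(M')$ is virtually contained in some $M''\in\M$. Then $M\subset M''$, so $M=M''$, and $\varphi(M)$ is commensurable with $M'$. Uniqueness and equivariance follow from $M'=[\varphi(M)]$, and $\varphi^{-1}$ gives the inverse map.

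Consider the subgroup of those elements of $M$ which commute with some finite index subgroup of $M$. It contains the translations of $Z(M)$. By Lemma~\ref{comm}, its projection to a non-affine component has no element of infinite order, and so is finite. Hence, this subgroup is commensurable with $Z(M)$. Its commensurability class is clearly respected by $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An affine chain has at least $8$ nodes and generates a group containing $\Z^3$, so it is enough to prove the first assertion. Let $G$ be a counterexample of minimal rank. Then $G$ is infinite, and every proper parabolic subgroup without affine components is rigid. By Lemma~\ref{mod}(2),
\begin{equation}
\label{min}
\parbox{0.8\textwidth}{\it a commensuration between two proper parabolic subgroups without affine components has modulus $\asymp1$.}
\end{equation}
Let $\varphi:H\to H'$ be an arbitrary self-commensuration of $G$. By Lemma~\ref{mod}(1), any proof that $\Delta(\varphi)\asymp1$ gives a contradiction. We use the notation $v$, $\delta$ of Lemma~\ref{count}.

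\claim{1}{$G$ is indecomposable.}
The product $G_1\times\dots\times G_k$ of the infinite components has finite index in $G$, so by minimality it is equal to $G$. Suppose that $k\ge2$. Let $A_i=\varphi(G_i)$ and $B_i=\varphi(\prod_{l\ne i}G_l)$. By Lemma~\ref{comm}, for every $j$ exactly one of $A_i$ and $B_i$ has infinite projection to $G_j$. Since $A_iB_i$ has finite index in $G$, the group $A_i$ is commensurable with the product of those $G_j$ to which its projection is infinite. These $k$ sets of components are non-empty and disjoint, so each consists of one component. Thus, $\Delta(\varphi)$ is a product of $k$ moduli of commensurations between components, and $\Delta(\varphi)\asymp1$ by~\eqref{min}.

\medskip
In particular, $N(M)\ne G$ for all $M\in\M$.

\claim{2}{$Z(M)\ne1$ for all $M\in\M$.}
Otherwise, let $X$ be the non-empty set of all $M\in\M$ with $Z(M)=1$. It is invariant under $G$ and under the permutation of Lemma~\ref{inv}. For $M\in X$ the group $N(M)$ has no affine components, so $\delta(M)\asymp1$ by~\eqref{min}. Comparing~\eqref{c1} with~\eqref{c2}, we get $\Delta(\varphi)\asymp1$.

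\claim{3}{some two distinct members of $\M$ have infinite intersection.}
Suppose not. If $\M$ is empty, then $G$ is hyperbolic by Moussong's theorem~\cite[Chapter~12]{Da}. It is non-elementary, so it is rigid by~\cite[Theorem~A]{L}. Let $\M$ be non-empty, and put ${\cal T}=\{J\cup J^\perp\mid\gen J\in\M\}$. We check the conditions of Theorem~\ref{cap}.

A wide subgroup $\gen I$ is conjugate into some $\gen J\in\M$, and hence to a standard subgroup of $\gen J$. Then $I\subset J$ by Lemma~\ref{par}(2), which gives (1). Condition (2) follows from our assumption, since $M$ has finite index in $N(M)$. For (3), let $\gen K=N(M)$ and $s\in I^\perp$. Both $M$ and $sMs$ contain the infinite group $\gen I$, so they coincide, and $s\in K$.

Thus, $G$ is hyperbolic relative to the proper subgroups $N(M)$, taken up to conjugacy. We may assume that $H$ and $H'$ lie in a torsion-free finite index subgroup $G_0$, which inherits this structure. By Lemma~\ref{inv}, $\varphi(H\cap N(M))=H'\cap N(M')$ for all $M\in\M$. So Theorem~\ref{lrs} gives $\Delta(\varphi)=1$, a contradiction.

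\medskip
Let $Y$ be an affine component of $M\in\M$. The group $[N(Y)]$ contains $M$ and has $Y$ as a component, so it is wide and equal to $M$. The same holds with $Z(M)$ in place of $Y$. Therefore,
\begin{equation}
\label{det}
M=[N(Y)],\qquad N(Y)=N(M)=Z(M)\times Z(M)^\perp .
\end{equation}
In particular, $Y$ determines $M$, and $Z(M)^\perp$ has no affine components.

We call $M,L\in\M$ {\it neighbors} if $M\ne L$ and $Z(L)\subset M$. In this case each component of $Z(L)$ lies in a component of $M$. The latter is not affine, for otherwise the two components would coincide and $M=L$. So $Z(L)\subset Z(M)^\perp$. It follows that $Z(M)\subset N(L)$, and hence $Z(M)\subset L$. Thus, the relation is symmetric. By Lemma~\ref{inv}, it is preserved by the map $M\mapsto M'$.

Let $\E$ be the set of ordered pairs of neighbors. For $(M,L)\in\E$ the group $Z(M)\times Z(L)$ is parabolic, and it determines the pair up to finitely many choices. So $G$ has finitely many orbits on $\E$. By~\eqref{det}, the stabilizer of $(M,L)$ is
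$$N(M)\cap N(L)=Z(M)\times Z(L)\times R,\qquad R=Z(M)^\perp\cap Z(L)^\perp .$$

\claim{4}{$\E$ is not empty, and the groups $R$ have no affine components.}
Take $M_1\ne M_2$ as in Claim~3, and let $Q$ be an infinite component of $M_1\cap M_2$. For each $i$, either $Q$ is an affine component of $M_i$, or $Q$ commutes with $Z(M_i)$. In both cases $Z(M_i)\subset N(Q)$. By~\eqref{det}, the second case occurs for some $i$, so $Q^\perp$ is infinite. Hence, $[N(Q)]$ lies in some $M\in\M$. This $M$ contains $Z(M_1)$ and $Z(M_2)$, so it is a neighbor of $M_1$ or of $M_2$.

Now let $(M,L)\in\E$, and suppose that $R$ has an affine component. After conjugation, $Z(M)=\gen{I_1}$, $Z(L)=\gen{I_2}$ and $R=\gen{(I_1\cup I_2)^\perp}$. Let $Z_3$ be an affine component of the diagram $(I_1\cup I_2)^\perp$, and let $Z_1,Z_2$ be components of $I_1,I_2$. Since $I_1^\perp$ has no affine components, some node $t_1\in I_1^\perp\setminus Z_3$ is joined to $Z_3$. It belongs neither to $I_2$ nor to $(I_1\cup I_2)^\perp$. So $t_1\notin N(L)=N(\gen{Z_2})$, which means that $t_1$ is joined to $Z_2$. Exchanging $M$ and $L$, we find a node $t_2$ which completes an affine chain. This contradicts the hypothesis.

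\medskip
It remains to count. Let $\M_0$ be the set of members of $\M$ having a neighbor, and let $z(M)$ be the modulus of $\varphi:Z(M)\dashrightarrow Z(M')$. By Lemma~\ref{mod}(3), \eqref{min} and Claim~4,
$$\delta(M)\asymp z(M),\qquad \delta(M,L)\asymp z(M)z(L)\qquad\text{for }(M,L)\in\E .$$
Fix $M\in\M_0$, and apply Lemma~\ref{count} to $\varphi:N(M)\dashrightarrow N(M')$ and to the sets of neighbors of $M$ and $M'$. The numbers of orbits lie between $1$ and $|G\backslash\E|$. Summing over the $H_M$-orbits of neighbors $L$, we get
$$\sum_L v(M,L)\asymp v(M),\qquad \sum_L v(M,L)\,z(M)z(L)\asymp v(M)\,z(M).$$
Cancel $z(M)$ in the second relation and sum over $M$. By~\eqref{c1},
$$\sum_{(M,L)\in H\backslash\E}v(M,L)\,z(L)\asymp\sum_{M\in H\backslash\M_0}v(M)\asymp[G:H].$$
Now group the terms of the same sum according to $L$, and use the first relation with $M$ and $L$ exchanged. By~\eqref{c2},
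$$\sum_{(M,L)\in H\backslash\E}v(M,L)\,z(L)\asymp\sum_{L\in H\backslash\M_0}v(L)\,\delta(L)\asymp[G:H'].$$
Hence, $\Delta(\varphi)\asymp1$. This contradiction proves the theorem.
\end{proof}

\section{The case of chordal graphs}
\label{chordal}

In this section $\Gamma$ is chordal, $G=A(\Gamma)$, and $A_\sigma$ is the subgroup generated by a set $\sigma$ of vertices. Theorem~\ref{artin} is the union of Lemmas~\ref{no} and~\ref{yes}. In the first of them, the single box of Theorem~\ref{box} is replaced by many boxes of different shapes, each closed up to a torus.

\begin{lemma}
\label{no}
If no sequence of moves takes $\emptyset$ to a maximal clique, then $G$ is not rigid.
\end{lemma}

\begin{proof}
By~\cite{Ga}, the maximal cliques of $\Gamma$ are the vertices of a tree in which the cliques containing any given vertex of $\Gamma$ span a subtree. If $T_1T_2$ is an edge of this tree, then $\sigma=T_1\cap T_2$ separates $T_1\setminus\sigma$ from $T_2\setminus\sigma$ in $\Gamma$, so $\sigma$ is a separating clique. Take a torus $(\R/\Z)^T$ for each maximal clique $T$. For each edge of the tree, attach the cylinder $(\R/\Z)^\sigma\times[0,1]$ to the two tori by the coordinate inclusions. The resulting space $Y$ has fundamental group $G$.

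Put $a(0)=a'(1)=2$ and $a(1)=a'(0)=3$. For a clique $\rho$, a subset $B\subset\rho$ and $\xi\in\{0,1\}^\rho$, let
$$w^\rho_B(\xi)=\prod_{i\in B}a'(\xi_i)\prod_{i\in\rho\setminus B}a(\xi_i).$$
The matrix $(w^\rho_B(\xi))$ is a tensor power of $\left(\begin{smallmatrix}2&3\\3&2\end{smallmatrix}\right)$, so it is invertible. For a clique $B$, let $m(B)=1+\varepsilon$ if $B$ can be reached from $\emptyset$ by moves, and $m(B)=1$ otherwise. For each maximal clique $T$, define numbers $\mu_T(\xi)$ by the linear system
$$\sum_{\xi\in\{0,1\}^T}\mu_T(\xi)\,w^T_B(\xi)=m(B),\qquad B\subset T.$$
If $\varepsilon=0$, then $\mu_T(\xi)=5^{-|T|}$. So for a small rational $\varepsilon>0$ all $\mu_T(\xi)$ are positive rationals. Multiplying $m$ by a constant, we make them positive integers.

Let $\sigma=T_1\cap T_2$ correspond to an edge of the tree, let $\eta\in\{0,1\}^\sigma$, and let $T$ be $T_1$ or $T_2$. Put
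$$n_T(\eta)=\sum_{\xi|_\sigma=\eta}\mu_T(\xi)\prod_{i\in T\setminus\sigma}a(\xi_i),$$
and define $n'_T(\eta)$ in the same way using $a'$. For every $B\subset\sigma$ we have
$$\sum_\eta n_T(\eta)w^\sigma_B(\eta)=m(B),\qquad \sum_\eta n'_T(\eta)w^\sigma_B(\eta)=m(B\cup(T\setminus\sigma))=m(B).$$
By invertibility, $n_{T_1}(\eta)$, $n_{T_2}(\eta)$, $n'_{T_1}(\eta)$ and $n'_{T_2}(\eta)$ are all equal to one number $n(\eta)$.

We now build a cover $Y_a\to Y$ of degree $m(\emptyset)$. Over the torus of $T$ take $\mu_T(\xi)$ copies of the box $\prod_{i\in T}\R/a(\xi_i)\Z$ for every $\xi$. In such a box, the preimage of $(\R/\Z)^\sigma$ consists of $\prod_{i\in T\setminus\sigma}a(\xi_i)\ge2$ parallel copies of the torus $U_\eta=\prod_{i\in\sigma}\R/a(\eta_i)\Z$, where $\eta=\xi|_\sigma$. For each $\eta$ there are $n(\eta)$ such tori over $T_1$ and as many over $T_2$. We join them in pairs by cylinders.

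For a fixed edge of the tree and a fixed $\eta$, the pairing is recorded by a bipartite multigraph $\Theta$. Its vertices are the boxes over $T_1$ and $T_2$ with $\xi|_\sigma=\eta$, and it has $n(\eta)$ edges. We can make $\Theta$ connected. Indeed, all degrees are at least $2$, so every component contains a cycle. Exchanging the ends of two edges lying on cycles in different components merges these components.

Build $Y_{a'}$ in the same way using $a'$. Its degree is $m(T)$ for any maximal clique $T$, and $m(T)\ne m(\emptyset)$ by the hypothesis.

Parallel tori in a box are homotopic. So $Y_a$ is homotopy equivalent to the union of the boxes and the products $\Theta\times U_\eta$, where for each vertex $p$ of $\Theta$ the torus $\{p\}\times U_\eta$ is identified with the coordinate subtorus of the box $p$. After rescaling all circles, this space depends on $a$ only through the graphs $\Theta$. The corresponding graphs for $a$ and $a'$ are connected, and have the same vertices and the same number of edges. Hence, they are homotopy equivalent relative to their vertices, and $Y_a\simeq Y_{a'}$. Since the total degrees differ, some component of $Y_a$ is homotopy equivalent to a component of $Y_{a'}$ of a different degree.
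\end{proof}

For the converse we have to find subgroups which are respected by commensurations. Write $C(\cdot)$ for the centralizer in $G$. The centralizer theorem of H.~Servatius~\cite{Se} implies that $C(g^n)=C(g)$ for $n\ne0$. Since $\Gamma$ has no induced $4$-cycle, the theorem leaves two possibilities for a cyclically reduced element $g$:
\begin{itemize}
\item[(i)] the support of $g$ is a clique $\sigma$, and $C(g)=A_\sigma\times A_{\lk\sigma}$;
\item[(ii)] the support of $g$ is not a clique, and $C(g)=A_\sigma\times\gen{g_1}$, where $\sigma$ is a clique and $g_1$ is a cyclically reduced element whose support is joined to all of $\sigma$ and is not a clique.
\end{itemize}

A {\it flat} is a conjugate of $A_\sigma$, where $\sigma$ is a clique. A flat embeds in the abelianization of $G$. So its normalizer equals its centralizer, and the conjugates of vertices contained in it form a basis, which we call its {\it basis}. If $g\in A_\sigma\cap hA_\tau h^{-1}$ for cliques $\sigma,\tau$, then $h^{-1}gh=g$, so $h$ centralizes the support of $g$ by (i). Hence, an intersection of flats is the flat spanned by the intersection of their bases.

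Call a maximal clique $T$ {\it thin} if it has a vertex $t_T$ such that $t_T$ lies in no other maximal clique, while $T\setminus\{t_T\}$ does. This vertex is unique. The clique $T\setminus\{t_T\}$ is separating, and it contains every separating clique lying in $T$. Let $\X$ be the set of conjugates of the groups $A_\sigma$, where $\sigma$ is separating, or is maximal and not thin.

\begin{lemma}
\label{flats}
A self-commensuration $\varphi:H\to H'$ of $G$ induces a $\varphi$-equivariant permutation $x\mapsto x'$ of $\X$ such that $\varphi(x\cap H)=x'\cap H'$.
\end{lemma}

\begin{proof}
Call an abelian subgroup $x$ {\it closed} if $x=C(C(x))$. As centralizers do not change under taking powers, the formula $x'=C(C(\varphi(x)))$ defines an equivariant permutation of the closed abelian subgroups, with $\varphi(x\cap H)=x'\cap H'$. We will describe $\X$ in terms preserved by this permutation.

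Call an element {\it singular} if its centralizer is not abelian. Call $x$ {\it thin} if $x=C(x)$ and the singular elements of $x$ form a subgroup of corank one. These properties are preserved by $\varphi$. For a maximal clique $T$, the singular elements of $A_T$ form the union of the groups $A_{T\cap T'}$ over the maximal cliques $T'\ne T$. So $A_T$ is thin exactly when $T$ is.

We show that a closed abelian subgroup $x$ is a flat or is thin. Conjugating $x$, assume that $A_\sigma\subset x$ for a clique $\sigma$ of the largest possible size. Then $x\subset A_\sigma\times A_{\lk\sigma}$. If $x\ne A_\sigma$, take $1\ne g\in x\cap A_{\lk\sigma}$. After conjugation by an element of $A_{\lk\sigma}$, the element $g$ is cyclically reduced. If its support were a clique $\tau$, we would have $A_\tau\subset C(C(g))\subset x$, contrary to the choice of $\sigma$. So $g$ is of type (ii). Then $C(g)$ is abelian, so $C(x)=C(g)$ and $x=C(g)$. By (ii), this group is thin.

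Finally, $C(A_\sigma)/A_\sigma\cong A_{\lk\sigma}$. This group is finite exactly when $\sigma$ is maximal, and has infinitely many ends exactly when $\sigma$ is separating. In both cases $A_\sigma$ is closed. So $\X$ consists of the closed abelian subgroups $x$ which are not thin and for which $C(x)/x$ is finite or has infinitely many ends. This description is preserved by $\varphi$.
\end{proof}

\begin{lemma}
\label{yes}
If some sequence of moves takes $\emptyset$ to a maximal clique, then $G$ is rigid.
\end{lemma}

\begin{proof}
Let $\varphi:H\to H'$ be a self-commensuration. We will show that $[G:H']\lesssim[G:H]$, which suffices by Lemma~\ref{mod}(1).

Let $u$ be an intersection of members of $\X$, and let $u^-$ be the subgroup generated by the smaller such intersections contained in $u$. The elements of the basis of $u$ lying outside $u^-$, if there are any, form the {\it block} of $u$. Two basis elements are in the same block exactly when they lie in the same members of $\X$. So the basis $\bar x$ of any $x\in\X$ is a disjoint union of blocks.

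By Lemma~\ref{flats}, $\varphi$ permutes the groups $u$ and induces commensurations of the free abelian groups $u/u^-$. Thus, it permutes the blocks. For the block $\beta$ of $u$, let $r(\beta)$ be the modulus of the commensuration induced on $u/u^-$. Let $\B$ be the set of all unions of blocks which are contained in some $\bar x$, $x\in\X$. For $B\in\B$, let $r(B)$ be the product of the numbers $r(\beta)$ over the blocks $\beta\subset B$. The group $G$ acts on $\B$ with finitely many orbits, and $\varphi$ permutes $\B$ equivariantly.

The matrix of $\varphi:x\dashrightarrow x'$ is block triangular, so its modulus is $r(\bar x)$. The stabilizer of $x$ is $C(x)$. The quotient $C(x)/x$ is trivial or has infinitely many ends, so it is rigid~\cite{Sy}. By Lemma~\ref{mod},
\begin{equation}
\label{dx}
\delta(x)\asymp r(\bar x)\qquad\text{for all }x\in\X.
\end{equation}

A {\it step} is a triple $(B,x,y)$, where $x\subsetneq y$ are members of $\X$ and $B\in\B$ is a subset of $\bar x$. It joins $B$ with $B^+=B\cup(\bar y\setminus\bar x)$, and its stabilizer is $C(y)$. There are finitely many $G$-orbits of steps, and $\varphi$ permutes the steps. For a $G$-invariant set ${\cal D}\subset\B$ put
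$$V({\cal D})=\sum_{B\in H\backslash{\cal D}}v(B)\,r(B).$$

\claim{1}{let $\E$ be a set of steps invariant under $G$ and $\varphi$, and let $\E^-$ and $\E^+$ be the sets of the corresponding $B$ and $B^+$. Then $V(\E^-)\asymp V(\E^+)$.}
Consider the sum of $v(y)\,r(B^+)$ over $(B,x,y)\in H\backslash\E$. Grouping its terms according to $B^+$ and applying~\eqref{c1} to the stabilizer of $B^+$, we see that it is $\asymp V(\E^+)$.

On the other hand, $r(B^+)\asymp r(B)\,\delta(y)/\delta(x)$ by~\eqref{dx}. Fix a pair $(B,x)$ occurring in $\E$; its stabilizer is $C(x)$. Apply~\eqref{c2} to $\varphi:C(x)\dashrightarrow C(x')$ and to the set of those $y$ for which $(B,x,y)\in\E$. This gives $\sum_y v(y)\delta(y)\asymp v(x)\delta(x)$. So our sum is $\asymp\sum v(x)\,r(B)$, taken over the $H$-orbits of such pairs. By~\eqref{c1} for the stabilizer of $B$, this is $\asymp V(\E^-)$.

\medskip
Let $\B_k$ be the set of all $B\in\B$ joined with $\emptyset$ by at most $k$ steps, used in either direction. It is invariant under $G$ and $\varphi$. Apply Claim~1 to the steps with $B\in\B_k$, and then to the steps with $B^+\in\B_k$. We obtain $V(\B_{k+1})\lesssim V(\B_k)$. Also, $V(\B_0)=[G:H]$.

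\claim{2}{there is $k$, depending only on $\Gamma$, such that $\B_k$ contains $\bar x$ for some $x\in\X$.}
Take the given sequence of moves, and delete all the vertices $t_T$ from all its terms. A move defined by $\sigma\subset T$ with $T$ not thin is unchanged. It is a step for the flats $A_\sigma\subset A_T$. A move with $T$ thin becomes trivial, or becomes a step for the flats $A_\sigma\subset A_{T\setminus\{t_T\}}$. By induction, all the terms are now unions of blocks. The last term is a separating clique or a maximal clique which is not thin, as required.

\medskip
Let $X$ be the set of all $x\in\X$ with $\bar x\in\B_k$. It is non-empty and invariant under $G$ and $\varphi$. By~\eqref{c2} and~\eqref{dx},
$$[G:H']\asymp\sum_{x\in H\backslash X}v(x)\,r(\bar x)\le V(\B_k)\lesssim[G:H].\qedhere$$
\end{proof}

\begin{example}
\label{ex}
Let $\Gamma$ be the triangle $\{1,2,3\}$ with a pendant vertex $t_1$ adjacent to $1$ and a pendant vertex $t_2$ adjacent to $2$. The separating cliques are $\{1\}$ and $\{2\}$. The only non-empty sets reachable from $\emptyset$ are $\{t_1\}$, $\{t_2\}$, $\{2,3\}$ and $\{1,3\}$. So $A(\Gamma)$ is not rigid, although its center is trivial.

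Now let $\Gamma'$ be obtained from the triangle $\{1,2,3\}$ by adding, for each side, a vertex adjacent to both ends of that side. The three sides are separating, and $\emptyset$, $\{1\}$, $\{1,2\}$, $\{1,2,3\}$ is a sequence of moves. So $A(\Gamma')$ is rigid.
\end{example}

\begin{remark}
The graph $\Gamma'$ contains $\Gamma$ as an induced subgraph. Replace each generator of $A(\Gamma')$ by an infinite dihedral group. The resulting right-angled Coxeter group is commensurable with $A(\Gamma')$ by~\cite{DJ}, so it is rigid, and its diagram contains an affine chain. Thus, the sufficient condition of Theorem~\ref{main} is not necessary. We do not know a necessary and sufficient condition which covers all Coxeter groups, or all right-angled Artin groups.
\end{remark}

\end{document}
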